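\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\title{Optimal rules for noisy contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maximize effort over all rules for choosing the winner of a contest among heterogeneous players whose performance is effort times noise. For a class of distributions that contains lognormal noise and Tullock noise with any exponent, we characterize the effort profiles that can arise in equilibrium and find the optimal contest, without assuming that payoffs are concave. Mixed equilibria, random or secret biases, and sequential moves add nothing. When values differ, the optimal contest excludes nobody. It awards low-scoring ties to the weaker player and high-scoring ties to the stronger one. We also find the optimal multi-round contest with a public scoreboard, in closed form, for a class that contains Tullock noise with exponent at most one.
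\end{abstract}

\section{Introduction}

Every contest needs a rule that turns measured performance into a winner, and the rule need not select the best performance. A league can call a narrow result a draw and award it to the underdog. An employer can hold two candidates for promotion to different standards. A series can be stopped early or sent to extra time. \citet{GG} show that, in two-player ratio-form and difference-form contests with concave payoffs, awarding ties to the weaker player maximizes effort. They also find that drawing the bias at random can help, and they leave contests with more players open. Behind these results, and much of the work on favoritism, lies a larger question. Among \emph{all} rules, which one induces the most effort, and whom does it favor?

We study this question in the model that underlies ratio-form contests, where performance is effort multiplied by noise. There are any number of players and one or more rounds. We distinguish \emph{sealed} contests, in which a player chooses all his efforts before learning how he has performed, from \emph{open} contests, in which results are published after every round. One-round contests are sealed.

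Our first contribution is an exact description of the efforts that sealed contests can induce, at every level of noise. With precise measurement, payoffs are not concave, and even the two-player Tullock contest has only mixed equilibria with infinite support \citep{Ew15}. We show that the designer nevertheless faces just two kinds of constraints: first-order conditions and nonnegative payoffs. Any rule that meets them can be replaced by one that deters every deviation. With linear costs, this reduces the design problem to a convex minimization with one variable per player. The solution favors the weaker player when performances are low and the stronger player when they are high.

Our second contribution concerns open contests. We show that in every equilibrium of every format, expected total effort equals the expected virtual value of the winner, where the virtual value is given by an explicit product over rounds. When measurement is noisy enough, the designer can always award the prize to the highest virtual value, and this is optimal.

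The literature on favoritism mostly optimizes within a parametric family. It covers biases and head starts in lottery contests and all-pay auctions \citep{FKLS,FLW}, general concave contests \citep{FW}, and two-player Tullock contests with larger exponents \citep{Nti,Ew17}. We impose no functional form, and we measure how much the usual forms lose. A rule that helps the weaker player at low outputs and hurts him at high outputs appears in \citet{K12}, for all-pay auctions with private values.

The closest paper is \citet{K23}. He treats contest design with heterogeneous agents as a moral hazard problem and, using the first-order approach, shows that winners should be chosen by weighted likelihood ratios. The idea of scoring contestants in this way is his, building on \citet{Hol}. For one round of Tullock noise with exponent at most one, our optimal rule is an instance of his, and we claim no novelty for it. We go further by solving the problem where the first-order approach fails, against all equilibria, and by treating dynamic contests. \citet{LLN} give sufficient conditions for a contest to be optimal and show that an all-pay contest with a cap is optimal when observation is not too noisy. \citet{DRZ} study identical players under the first-order approach, and \citet{GH} solve the case of binary performance. Our proof uses the theorem of \citet{Pre}, which \citet{CN} applied to equilibrium existence. A concave likelihood ratio also appears in \citet{Jew}, and our inequalities are analogous to those of \citet{Bor} for auctions.

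Work on contests with several rounds has optimized elimination structures \citep{FL}, weights and biases \citep{KS,BS}, and prizes that depend on the number of rounds won \citep{FKL}. \citet{EGKR} allow a fully general dynamic design when effort produces Poisson successes. Our formula for open contests is a moral hazard counterpart of the virtual values of \citet{Mye} and \citet{PST}.

Section 2 sets up the model. Sections 3 and 4 treat sealed and open contests. Section 5 discusses standard instruments, random rules, and other kinds of noise, and Section 6 states what remains open. The appendix contains the proofs.

\section{Model}

There are $n\ge2$ risk-neutral players and one prize, which must be awarded. The players value it at $V_1\ge\dots\ge V_n>0$. In each of $K\ge1$ rounds, player $i$ exerts a hidden effort $x_{ik}\ge0$ at cost $c_{ik}(x_{ik})$. His payoff is $V_i$ times his probability of winning, less his total cost. Costs are \emph{linear} if $c_{ik}(x)=x$. The designer observes the performances
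\[
y_{ik}=x_{ik}e^{\eps_{ik}}.
\]
The shocks are independent, and $\eps_{ik}$ has a positive, continuously differentiable, log-concave density $f_{ik}$ on $\R$. Define the likelihood ratio $\ell_{ik}=-f_{ik}'/f_{ik}$, which is nondecreasing, and write
\[
L_{ik}=\ell_{ik}(\eps_{ik}),\qquad L_i=\sum_kL_{ik}.
\]
Since $\int|f_{ik}'|=2\max f_{ik}<\infty$, translation of the joint density is differentiable in $L^1$. Hence $\E L_{ik}=0$ and, for every bounded measurable $\varphi$ and every direction $v$,
\begin{equation}\label{shift}
\frac{d}{dt}\E\,\varphi(\eps+tv)\Big|_{t=0}=\sum_{i,k}v_{ik}\,\E[L_{ik}\varphi(\eps)].
\end{equation}

The leading example is \emph{Tullock noise} with exponent $r>0$. Here $\xi_{ik}=e^{-r\eps_{ik}}$ is standard exponential and $L_{ik}=r(1-\xi_{ik})$. In a single round, player $i$ then performs best with probability $x_i^r/\sum_jx_j^r$. With two players, requiring $y_i^r>\kappa y_j^r$ for an outright win gives the contest with ties of \citet{Jia}. Declaring a tie when nobody beats a suitable random bar gives that of \citet{Bla} with impact function $x^r$.

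The designer commits to a contest of one of two kinds.
\begin{itemize}
\item In a \emph{sealed contest}, she calls the players one at a time. The player who is called receives a private message and chooses all $K$ of his efforts. The order of the calls, the messages, and the winner may depend on a random seed and on all performances so far. A \emph{simple contest} is the special case of simultaneous moves and no messages. It is just a map from performances to winning probabilities.
\item In an \emph{open contest}, the rounds are played in sequence, and all performances are published after each round. Private messages before each round, and the winner, may depend on a random seed and on all performances so far.
\end{itemize}
Tie margins, tie-breaking rules, handicaps, and secret biases are all allowed. So are elimination, early stopping, and extra time within $K$ rounds, since these amount to ignoring some performances.

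All maps are measurable, and all random seeds are independent of each other and of the shocks. An equilibrium is a Nash equilibrium in possibly mixed strategies. The designer chooses a contest and one of its equilibria to maximize expected total effort. We write $R^S$ and $R^O$ for her value over sealed and open contests.

An \emph{allocation} is a map $w$ from shock profiles $\eps\in\R^{nK}$ to probability vectors over the players. Every equilibrium induces one, by averaging over the seeds. The \emph{moments} of an allocation are
\[
P_i=\E\,w_i(\eps),\qquad m_{ik}=\E[L_{ik}w_i(\eps)],
\]
and we write $m_i=\sum_km_{ik}$. By \eqref{shift}, $m_{ik}$ is the marginal winning probability from raising log effort in round $k$.

\section{Sealed contests}

We need one assumption on the shape of the noise and one on costs.

\begin{assumption}\label{noise}
Each $\ell_{ik}$ is strictly increasing and concave, and each random variable $L_{ik}$ has a log-concave density.
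\end{assumption}

The assumption places no restriction on the amount of noise. It holds for Tullock noise with every $r$. It holds when $e^{-r\eps}$ has a gamma distribution with shape $a\ge1$, where $\ell(z)=r(a-e^{-rz})$. It also holds for lognormal noise with every variance $\sigma^2$, where $\ell(z)=z/\sigma^2$. The distribution may vary across players and rounds.

\begin{assumption}\label{cost}
Each $c_{ik}$ is continuously differentiable, with $c_{ik}(0)=0<c_{ik}(x)$ for $x>0$. The functions $c_{ik}(x)$ and $xc_{ik}'(x)$ are convex in $x$, and $\log c_{ik}(e^t)$ is convex in $t$.
\end{assumption}

This covers linear costs, quadratic costs, and every positive combination of powers $x^p$ with $p\ge1$. Our first result describes everything that a sealed contest can induce.

\begin{theorem}\label{char}
Under Assumptions \ref{noise} and \ref{cost}, the following are equivalent for $x\in\R_+^{nK}$.
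\begin{enumerate}
\item[(a)] $x$ is a pure-strategy equilibrium of a simple contest.
\item[(b)] $x$ is the profile of expected efforts in an equilibrium of a sealed contest.
\item[(c)] For all $\mu\in\R_+^n$ and $\lambda\in\R_+^{nK}$,
\begin{equation}\label{border}
\sum_{i,k}\frac{\mu_ic_{ik}(x_{ik})+\lambda_{ik}x_{ik}c_{ik}'(x_{ik})}{V_i}
\le\E\max_i\Big(\mu_i+\sum_k\lambda_{ik}L_{ik}\Big).
\end{equation}
\end{enumerate}
In particular, these profiles form a compact convex set.
\end{theorem}

Condition (c) says that some allocation satisfies
\begin{equation}\label{relax}
x_{ik}c_{ik}'(x_{ik})\le V_im_{ik}\quad\text{and}\quad\sum_kc_{ik}(x_{ik})\le V_iP_i\qquad\text{for all }i,k.
\end{equation}
These constraints only stop a player from shirking slightly or quitting, and an allocation that meets them may invite many other deviations. The key step is that it can be replaced by a better behaved one.

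\begin{lemma}\label{replace}
Under Assumption \ref{noise}, let $(P,m)$ be the moments of an allocation, with all $m_{ik}\ge0$. There is an allocation $w$ with the same moments that ignores $\eps_{ik}$ whenever $m_{ik}=0$, and for which each function
\[
P_i(t)=\E\,w_i(\eps_i+t,\eps_{-i}),\qquad t\in\R^K,
\]
is log-concave.
\end{lemma}

We obtain $w$ as a limit of logit rules. In terms of log effort, each player then has a log-concave benefit and a log-convex cost. In that situation, a stationary point with a nonnegative payoff is a global maximum.

Theorem \ref{char} applies to any objective that depends on expected efforts. For total effort with linear costs it gives the following solution.

\begin{theorem}\label{opt}
Under Assumption \ref{noise} and linear costs,
\begin{equation}\label{value}
R^S=\min_{0\le\lambda_i\le V_i}\ \E\max_i\big[V_i+\lambda_i(L_i-1)\big],
\end{equation}
and a simple contest attains this value.

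Suppose also that the values are distinct. Let $\lambda$ be any minimizer, and let $w^*$ select the player with the highest $V_i+\lambda_i(L_i-1)$. Then every $\lambda_i$ is positive, and every optimal sealed contest induces the expected efforts
\[
x_{ik}^*=V_i\,\E[L_{ik}w_i^*(\eps)]>0.
\]
The profile $x^*$ is a pure-strategy equilibrium of the simple contest that awards the prize to the highest score
\[
s_i(y_i)=V_i+\lambda_i\Big(\sum_k\ell_{ik}\big(\log(y_{ik}/x_{ik}^*)\big)-1\Big),
\]
where a zero performance gives the score $-\infty$.
\end{theorem}

Each player is thus measured against a personal target. He receives a weight $\lambda_i$ on his likelihood ratio and a head start $V_i-\lambda_i$. The head start is positive only if his equilibrium payoff is zero. Nobody is excluded, however weak he is and however precise the measurement. We next ask whom this contest favors.

\begin{theorem}\label{ties}
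In Theorem \ref{opt}, suppose that the values are distinct and all shocks have the same density. If $V_i>V_j$, then $\lambda_i>\lambda_j$ and $x_{ik}^*>x_{jk}^*$. For a common performance $y\in(0,\infty)^K$, the difference $s_i(y)-s_j(y)$ is strictly increasing in each coordinate. It is negative when all coordinates are small and positive when all are large.
\end{theorem}

With one round, each pair of players therefore has a threshold. A tie below it goes to the weaker player, and a tie above it goes to the stronger one. By continuity, the same holds for sufficiently narrow results. The recommendation of \citet{GG} is thus right for low-scoring ties and is reversed for high-scoring ones. A ratio-form contest cannot tell the two apart.

For two players and Tullock noise we can be more explicit.

\begin{lemma}\label{two}
Let $n=2$, $K=1$, and $\beta=V_1/V_2>1$, with linear costs and Tullock noise. In the contest of Theorem \ref{opt}, player 2 wins with probability
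\[
e^{-\alpha x_1^r}\,\frac{x_2^r}{\gamma x_1^r+x_2^r}
\]
for some $\alpha,\gamma>0$.
\begin{itemize}
\item If $r\le1$, then $R^S=re^{1/\beta-1}V_1^2/(V_1+V_2)$.
\item If $r>2$, let $a>0$ solve $e^a=(1-1/r)(ra+2)$. Then
\[
R^S\ge V_1-\frac{V_1-V_2}{ra+2},
\]
with equality if $ra-r+2\ge\max\{1-1/\beta,\ (\beta-1)/(r-1)\}$.
\end{itemize}
\end{lemma}

For example, with $r=3$ and values $(2,1)$, the optimal contest induces a total effort of about $1.84$. The optimally biased Tullock contest induces $1.5$ \citep{Ew17}.

\section{Open contests}

Costs are linear throughout this section. Once results are published, a player's performance affects both his chance of winning and how hard he must work later. The next result accounts for both effects. Define
\[
Z_i=\prod_{k=1}^K(1-L_{ik}),
\]
and call $V_i(1-Z_i)$ the \emph{virtual value} of player $i$.

\begin{theorem}\label{identity}
Consider any equilibrium of any open contest, with allocation $w$. Player $i$'s expected payoff is $V_i\,\E[w_iZ_i]$, and his expected total effort is $V_i\,\E[w_i(1-Z_i)]$.
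\end{theorem}

The proof chains together the first-order conditions of the successive rounds and does not use Assumption \ref{noise}. It follows that no open contest can induce more than the expected highest virtual value. This bound is attained when measurement is noisy enough.

\begin{assumption}\label{noisy}
$\ell_{ik}\le1$ for all $i,k$.
\end{assumption}

For Tullock noise, this is the familiar condition $r\le1$. We again do not need Assumption \ref{noise}.

\begin{theorem}\label{open}
Under Assumption \ref{noisy},
\[
R^O=\E\max_iV_i\Big(1-\prod_{k=1}^K(1-L_{ik})\Big).
\]
This value is attained in pure strategies that are optimal after every history.
\end{theorem}

The optimal contest keeps a running score $S_i$ for each player, starting at zero. Before each round, the designer computes an effort target $x_{ik}^*$ from the public history. After the round, for a positive target, she updates
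\[
S_i\ \longleftarrow\ S_i+(V_i-S_i)\,\ell_{ik}\big(\log(y_{ik}/x_{ik}^*)\big).
\]
The highest final score wins. A round therefore carries more weight in a player's score the worse he has done so far. The targets are given in \eqref{targets}.

\begin{lemma}\label{opentullock}
Suppose the noise is Tullock with $r\le1$.
\begin{itemize}
\item In the contest of Theorem \ref{open}, every player exerts positive effort in every round.
\item $V_1(1-\sqrt2\rho^K)\le R^O\le V_1$, where $\rho=\E\sqrt{1-L_{11}}<1$.
\item If $n=K=2$, $r=1$, and $V_1=V_2=V$, then $R^O=2V/3$.
\end{itemize}
\end{lemma}

So the optimal contest never eliminates a player and never stops early on the equilibrium path. Effort approaches the highest value geometrically fast in the number of rounds. Two optimally scored rounds already beat a best-of-three series of lotteries, which induces $41V/64$ \citep{KP}.

\section{Discussion}

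\subsection{Standard instruments}

Our optimal contests use the level of each performance. Knowing the optimum lets us measure the loss from rules that use only comparisons. Call a simple one-round contest \emph{monotone ratio-form} if its winning probabilities are unchanged when all performances are scaled by a common positive factor, and each player's probability is nonincreasing in every rival's performance.

\begin{lemma}\label{standard}
Let $K=1$, with linear costs and Tullock noise.
\begin{itemize}
\item If $r\le1$, some biased Tullock contest $p_i=\alpha_ix_i^r/\sum_j\alpha_jx_j^r$ induces at least $(e/4)R^S$. The constant $e/4\approx0.68$ is the best possible.
\item For every $r$, no equilibrium of a monotone ratio-form contest induces more than $(V_1+V_2)/2$, whereas $R^S\to V_1$ as $r\to\infty$.
\end{itemize}
\end{lemma}

With two players, the best biased Tullock contest is the contest of \citet{Jia} with margin $\kappa=(V_1/V_2)^r$ and all ties awarded to the weaker player. That policy thus secures at least $e/4$ of the optimum when $r\le1$, but it can lose almost half when measurement is precise.

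\subsection{Random rules}

Within restricted families of contests, it can pay to favor one of several identical players \citep{DR}, for instance by drawing the tie-breaking rule before play \citep{GG}. This gain comes entirely from the restriction.

\begin{corollary}
Under Assumptions \ref{noise} and \ref{cost}, if the players have the same values, costs, and noise, then some optimal sealed contest is simple and treats them symmetrically.
\end{corollary}

Indeed, the set in Theorem \ref{char} is compact, convex, and symmetric, so it contains a symmetric optimal profile. Take a simple contest that implements this profile and average it over all relabelings of the players. The incentive constraints are linear in the contest, so they still hold.

\subsection{Other kinds of noise}

Contests are often used because performances share a common shock. With lognormal noise, our characterization allows any nondegenerate correlation.

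\begin{lemma}\label{corr}
Suppose costs are linear and $\eps$ is jointly normal with mean zero and invertible covariance matrix $\Sigma$. Put $(L_{ik})=\Sigma^{-1}\eps$. For profiles $x$ with positive entries, statements (a), (b), and (c) of Theorem \ref{char} are equivalent when $\lambda$ in (c) ranges over all of $\R^{nK}$.
\end{lemma}

On the other hand, concavity of $\ell$ cannot simply be dropped from Assumption \ref{noise}.

\begin{lemma}\label{counter}
Let $n=2$, $K=1$, and $V_1>V_2$, with linear costs. Suppose each $e^{r\eps_i}$ is standard exponential, so that $\ell(z)=r(e^{rz}-1)$. If $r>eV_1/V_2$, no sealed contest attains the right side of \eqref{value}.
\end{lemma}

\section{Conclusion}

We have found the effort-maximizing contest among all rules in two settings with any number of heterogeneous players. For sealed contests the solution holds at every level of Tullock or lognormal noise. It shows that the player who should win a tie depends on the score at which the tie occurs. For open contests with enough noise, the prize should go to the highest virtual value.

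Several questions remain. We let the designer select the equilibrium and do not prove that it is unique. Without Assumption \ref{noisy}, we have only an upper bound for open contests, and we have not treated partial feedback about a player's own performance. Finally, our results do not cover several prizes, or additive noise with quadratic costs.

\appendix
\section{Proofs for Section 3 (Sealed contests)}

We write $e_{ik}$ for a coordinate vector, and we use four facts.

\emph{Pr\'ekopa's theorem.} If $F\ge0$ is log-concave on $\R^a\times\R^b$, then $t\mapsto\int F(t,u)\,du$ is log-concave \citep{Pre}. Consequently, a sum of independent variables with log-concave densities has a log-concave density and a log-concave distribution function.

\emph{Covariance.} If $Q$ is bounded and nondecreasing, then $\E[L_{ik}Q(\eps_{ik})]\ge0$, since this is the covariance of two nondecreasing functions. The inequality is strict if $\ell_{ik}$ is strictly increasing and $Q$ is not constant. Note also that Assumption \ref{noise} implies $\ell_{ik}(-\infty)=-\infty$.

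\emph{Compactness.} The allocations form a convex, weak-$*$ sequentially compact subset of $L^\infty$. Each of $P_i$, $m_{ik}$, and $P_i(t)$ is the integral of $w_i$ against an integrable function. Hence the set $M$ of all moments is compact and convex. By pointwise maximization, for all real $\mu,\lambda$,
\begin{equation}\label{support}
\max_{(P,m)\in M}(\mu\cdot P+\lambda\cdot m)=h(\mu,\lambda):=\E\max_i\Big(\mu_i+\sum_k\lambda_{ik}L_{ik}\Big).
\end{equation}
An allocation attains this maximum exactly when it selects a maximizing player almost surely.

\emph{Damping.} Let $\bar w$ be $w$ averaged over $\eps_{ik}$, and let $\theta\in[0,1]$. By independence, replacing $w$ with $\theta w+(1-\theta)\bar w$ multiplies $m_{ik}$ by $\theta$ and changes no other moment.

\begin{proof}[Proof of Lemma \ref{replace}]
Let $A=\{(i,k):m_{ik}>0\}$. We consider only vectors $\lambda$ that vanish outside $A$, and write $\sigma_i=\mu_i+\sum_k\lambda_{ik}L_{ik}$.

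\emph{Step 1: a logit allocation has almost the right moments.} This is the usual moment-matching argument for exponential families. For $\delta\in(0,1)$, define
\[
D(\mu,\lambda)=\E\log\sum_ie^{\sigma_i}-(1-\delta)(\mu\cdot P+\lambda\cdot m)-\frac\delta n\sum_i\mu_i.
\]
Adding a constant to all $\mu_i$ does not change $D$. On the subspace $\sum_i\mu_i=0$, equation \eqref{support} gives $D\ge\delta h$, and
\[
h=\E\Big[\max_i\sigma_i-\frac1n\sum_i\sigma_i\Big]\ge0.
\]
Equality requires all $\sigma_i$ to coincide almost surely. Since the $L_{ik}$ have a joint density, this forces $\lambda=0$ and $\mu=0$. As $h$ is continuous and positively homogeneous, $D$ is coercive on the subspace. So $D$ has a global minimizer. The $L_{ik}$ are integrable, so we may differentiate under the expectation there. We find that the allocation
\[
w_i^\delta=\frac{e^{\sigma_i}}{\sum_je^{\sigma_j}}
\]
has moments $(1-\delta)P_i+\delta/n$ and $(1-\delta)m_{ik}$. Outside $A$ the latter holds because $w^\delta$ ignores $\eps_{ik}$.

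\emph{Step 2: its weights are positive.} Let $(i,k)\in A$. If $\lambda_{ik}\le0$, then $w_i^\delta$ is nonincreasing in $\eps_{ik}$. Conditioning on the other shocks gives $\E[L_{ik}w_i^\delta]\le0$, a contradiction.

\emph{Step 3: it is log-concave.} Let $g_{jk}$ be the density of $L_{jk}$. Then
\[
P_i^\delta(t)=\iint\frac{e^{\sigma_i}}{\sum_je^{\sigma_j}}\prod_kf_{ik}(z_k)\prod_{j\ne i}\prod_kg_{jk}(u_{jk})\,dz\,du,
\]
where now $\sigma_i=\mu_i+\sum_k\lambda_{ik}\ell_{ik}(z_k+t_k)$ and $\sigma_j=\mu_j+\sum_k\lambda_{jk}u_{jk}$ for $j\ne i$. The function $\sigma_i-\log\sum_je^{\sigma_j}$ is concave in $\sigma$ and increasing in $\sigma_i$. By Step 2, $\sigma_i$ is concave in $(t,z)$, and the other $\sigma_j$ are affine in $u$. Thus the integrand is log-concave in $(t,z,u)$. By Pr\'ekopa's theorem, $P_i^\delta$ is log-concave.

\emph{Step 4: the limit.} Take a weak-$*$ limit $w$ of the $w^\delta$, viewed as functions of the coordinates in $A$, along a sequence $\delta\to0$. It has moments $(P,m)$. Each $P_i(\cdot)$ is a pointwise limit of log-concave functions, so it is log-concave.
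\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Clearly (a) implies (b). The set of vectors lying coordinatewise below a point of $M$ is closed and convex. By separation and \eqref{support}, (c) is therefore equivalent to \eqref{relax} for some $(P,m)\in M$.

\emph{(b) implies \eqref{relax}.} Let $X_{ik}$ be the random equilibrium efforts and $w$ the induced allocation. Zero effort guarantees a nonnegative payoff, so $\sum_k\E c_{ik}(X_{ik})\le V_iP_i$.

Suppose player $i$ multiplies his round-$k$ effort by $e^t$. For given seeds, all performances, all messages, and the winner are then those of equilibrium play at the shocks $\eps+te_{ik}$. His intended efforts $X_i$ do not change, because they are chosen before his performance is realized. The deviation is unprofitable, so
\begin{equation}\label{dev}
V_i\big(\E\,w_i(\eps+te_{ik})-P_i\big)\le\E\big[c_{ik}(e^tX_{ik})-c_{ik}(X_{ik})\big].
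\end{equation}
Divide by $t<0$ and let $t\to0$. Equation \eqref{shift} and Fatou's lemma give $\E[X_{ik}c_{ik}'(X_{ik})]\le V_im_{ik}$. Jensen's inequality now gives \eqref{relax} for $x=\E X$. For later use, note that with linear costs we may take $t$ of either sign and obtain
\begin{equation}\label{linear}
\E X_{ik}=V_im_{ik},\qquad m_i\le P_i.
\end{equation}

\emph{\eqref{relax} implies (a).} By damping, we may assume that $V_im_{ik}=x_{ik}c_{ik}'(x_{ik})$ for all $i,k$. Then $m_{ik}>0$ exactly when $x_{ik}>0$. Call such a pair $(i,k)$ active, and let $w$ be given by Lemma \ref{replace}. Define a simple contest that ignores inactive pairs and applies $w$ to the numbers $\log(y_{ik}/x_{ik})$. If some active performance is zero, the prize goes to the lowest-numbered player with no zero active performance, or to player 1 if there is no such player.

Effort in an inactive round is wasted, so consider a player $i$ with an active round. Put $B=V_iP_i$ and $C=\sum_kc_{ik}(x_{ik})$, so that $B\ge C>0$. Zero effort in an active round yields at most $0\le B-C$. Every remaining deviation has the form $(x_{ik}e^{t_k})_k$. Let
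\[
u=\sum_kV_im_{ik}t_k=\sum_kx_{ik}c_{ik}'(x_{ik})t_k.
\]
The function $P_i(\cdot)$ is log-concave, and it is positive because $P_i>0$ and the densities are positive. Total cost is log-convex in $t$, being a sum of log-convex functions. The tangent inequalities for their logarithms at $t=0$ give
\[
V_iP_i(t)-\sum_kc_{ik}(x_{ik}e^{t_k})\le Be^{u/B}-Ce^{u/C}.
\]
The right side has derivative $e^{u/B}-e^{u/C}$ in $u$. Since $B\ge C$, this is nonnegative for $u<0$ and nonpositive for $u>0$. So the right side is at most $B-C$, which is the payoff from $x_i$.

Finally, the left side of \eqref{border} is continuous and convex in $x$, and \eqref{relax} gives $c_{ik}(x_{ik})\le V_i$. Hence the set of profiles is compact and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
By \eqref{relax}, moments $(P,m)$ support a total effort of at most $\sum_iV_i\min\{P_i,m_i\}$. At least this much is supported once any negative $m_{ik}$ are damped to zero. By Theorem \ref{char}, a simple contest therefore attains
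\[
R^S=\max_{(P,m)\in M}\sum_iV_i\min\{P_i,m_i\}
=\max_{(P,m)\in M}\ \min_{0\le\lambda_i\le V_i}\sum_i\big[V_iP_i+\lambda_i(m_i-P_i)\big].
\]
The minimax theorem and \eqref{support} give \eqref{value}. Any maximizing $(P,m)$ and any minimizer $\lambda$ of \eqref{value} form a saddle point. Thus any allocation with these moments selects a maximizer of $V_i+\lambda_i(L_i-1)$ almost surely, and
\begin{equation}\label{slack}
\lambda_i>0\implies m_i\le P_i,\qquad\lambda_i<V_i\implies m_i\ge P_i.
\end{equation}

Now let the values be distinct. A player's score is the constant $V_i$ if $\lambda_i=0$. Otherwise it has a density and is unbounded below. So scores are almost surely distinct, and the maximizing allocation is $w^*$. Suppose some weight is zero, and let $j$ have the highest value among the players with zero weight. Then $j$ wins with positive probability, independently of $\eps_j$. Hence $m_j=0<P_j$, contradicting \eqref{slack}.

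All weights are therefore positive, and $m_i\le P_i$ for every $i$. Given $\eps_{ik}=z$, player $i$ wins with a probability that is positive and nondecreasing in $z$, and that tends to zero as $z\to-\infty$. So $m_{ik}>0$. Every optimal equilibrium has allocation $w^*$, and \eqref{linear} shows that its expected efforts are $x^*$.

The allocation supplied by Lemma \ref{replace} has the same moments as $w^*$, so it equals $w^*$ almost everywhere. The proof that \eqref{relax} implies (a) then shows that $x^*$ is an equilibrium of the stated contest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ties}]
\emph{Efforts.} Exchanging the roles of $i$ and $j$ in $w^*$ gives an allocation that still has $m_l\le P_l$ for every $l$. Optimality gives $(V_i-V_j)(m_i-m_j)\ge0$. The rounds are symmetric, so $x_{ik}^*=V_im_i/K>V_jm_j/K=x_{jk}^*$.

\emph{Weights.} Let $T$ have the distribution of $L_i-1$. Its density is positive on an interval $(-\infty,\bar\tau)$ and vanishes above $\bar\tau\le\infty$. Let $\psi$ be the logarithm of its distribution function. Let $\phi$ be the logarithm of the distribution function of the best score among players other than $i$ and $j$, with $\phi=0$ if $n=2$. Both functions are finite, concave, and nondecreasing. Let $Q_l(\tau)$ be the probability that $l$ wins given $L_l-1=\tau$, so that $m_l-P_l=\E[TQ_l(T)]$.

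Suppose that $\nu=\lambda_j/\lambda_i\ge1$. Then $\lambda_i\le V_j<V_i$, and \eqref{slack} gives $\E[TQ_i(T)]=0$. In particular, $\bar\tau>0$. With $a=(V_j-V_i)/\lambda_i<0$ and $b=(V_i-V_j)/\lambda_j>0$,
\[
\log Q_i(\tau)=\phi(V_i+\lambda_i\tau)+\psi(b+\tau/\nu),\qquad
\log Q_j(\tau)=\phi(V_j+\lambda_j\tau)+\psi(a+\nu\tau).
\]
A concave nondecreasing function changes more over a longer step from a lower starting point. Hence, for $\tau$ of either sign,
\[
\tau\Big(\log\frac{Q_j(\tau)}{Q_j(0)}-\log\frac{Q_i(\tau)}{Q_i(0)}\Big)\ge\tau\,d(\tau)\ge0,
\]
where $d(\tau)=[\psi(a+\tau)-\psi(a)]-[\psi(b+\tau)-\psi(b)]$.

If $d$ vanished on $(-\infty,\bar\tau)$, the monotone right derivative of $\psi$ would be constant on $[a+\tau,b+\tau]$ for each $\tau<\bar\tau$. So $\psi$ would be affine on $(-\infty,b+\bar\tau)$, with positive slope because $\psi(-\infty)=-\infty$. This is impossible, since $\psi\le0$ everywhere and $\psi=0$ above $\bar\tau$. Thus the continuous function $d$ is nonzero on an interval in the support of $T$, and
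\[
\frac{\E[TQ_j(T)]}{Q_j(0)}>\frac{\E[TQ_i(T)]}{Q_i(0)}=0.
\]
This gives $m_j>P_j$, contradicting \eqref{slack}. Therefore $\lambda_i>\lambda_j$.

\emph{Ties.} Put $t_l=\log x_{lk}^*$ and $u_k=\log y_k$. Then
\begin{align*}
s_i(y)-s_j(y)={}&V_i-V_j+(\lambda_i-\lambda_j)\Big(\sum_k\ell(u_k-t_i)-1\Big)\\
&+\lambda_j\sum_k\big[\ell(u_k-t_i)-\ell(u_k-t_j)\big].
\end{align*}
The first line is strictly increasing in each $u_k$ and tends to $-\infty$ as all $u_k\to-\infty$. Since $t_i>t_j$ and $\ell$ is increasing and concave, the second line is negative and nondecreasing.

It remains to let all $u_k\to\infty$. Write $\bar\ell=\sup\ell>0$. If $\bar\ell=\infty$, the difference tends to $\infty$. Otherwise it tends to $V_i-V_j+(\lambda_i-\lambda_j)(K\bar\ell-1)$, which is positive if $K\bar\ell\ge1$. If $K\bar\ell<1$, then $m_l<P_l$ for all $l$, so $\lambda=V$ by \eqref{slack}. The limit is then $(V_i-V_j)K\bar\ell>0$.
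\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
For positive weights, the scores are $V_i+(r-1)\lambda_i-r\lambda_i\xi_i$. Player 2 wins when $\xi_1>a+\kappa\xi_2$, where
\[
a=\frac{V_1-V_2+(r-1)(\lambda_1-\lambda_2)}{r\lambda_1},\qquad\kappa=\frac{\lambda_2}{\lambda_1}.
\]
If $r\le1$, then $L_i<1$, so \eqref{slack} gives $\lambda=V$, $a=1-1/\beta$, and $\kappa=1/\beta$. If $r>1$, the optimal weights give $a>0$ by Theorem \ref{ties}. Effort $x_i$ divides $\xi_i$ by $u_i=(x_i/x_i^*)^r$, so player 2 wins with probability $e^{-au_1}u_2/(u_2+\kappa u_1)$. This has the stated form. Differentiating it gives
\[
P_2=\frac{e^{-a}}{1+\kappa},\qquad m_1=rP_2\Big(a+\frac{\kappa}{1+\kappa}\Big),\qquad m_2=rP_2\frac{\kappa}{1+\kappa}.
\]
For $r\le1$, substitution yields $R^S=V_1m_1+V_2m_2=rV_1P_2$, as claimed.

For $r>2$, take the stated $a$ and $\kappa=1/(r-1)$. Then $m_2=P_2=1/(ra+2)$ and $m_1=P_1$, so the total effort $V_1P_1+V_2P_2$ is attainable. Under the stated condition, the weights $\lambda_1=(V_1-V_2)/(ra-r+2)$ and $\lambda_2=\lambda_1/(r-1)$ satisfy $0<\lambda_i\le V_i$ and generate this allocation. Evaluating \eqref{value} at these weights gives the matching upper bound.
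\end{proof}

\section{Proofs for Section 4 (Open contests)}

\begin{proof}[Proof of Theorem \ref{identity}]
Fix $i$, and write his strategy as a function of his seed, his messages, and the published performances. His equilibrium efforts satisfy $X_{ik}\le V_i$ almost surely. Otherwise he would gain by quitting for good whenever he was about to exert more than $V_i$. Thus
\[
G_k=V_i\mathbf 1\{i\text{ wins}\}-\sum_{l\ge k}X_{il},\qquad k=1,\dots,K+1,
\]
is an essentially bounded function of the seeds and shocks.

Before round $k$, he can compute $\eps_{il}$ for every $l<k$ with $X_{il}>0$. If $X_{il}=0$, then $\eps_{il}$ affects nothing, and he can substitute a private draw with the same distribution. So he can condition a deviation on any event $B$ determined by $\eps_{i1},\dots,\eps_{i,k-1}$.

On $B$, let him multiply his round-$k$ effort by $e^t$, and afterwards apply his original strategy to what he observes. Subsequent play on $B$ is equilibrium play at the shocks $\eps+te_{ik}$. Up to a constant, his expected payoff is
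\[
\E\big[\mathbf 1_B\big(G_{k+1}(\eps+te_{ik})-e^tX_{ik}\big)\big].
\]
This is maximized at $t=0$, so \eqref{shift} gives $\E[\mathbf 1_BX_{ik}]=\E[\mathbf 1_BL_{ik}G_{k+1}]$. As $B$ is arbitrary, we may replace $\mathbf 1_B$ with $H_{k-1}=\prod_{l<k}(1-L_{il})$. All terms are integrable by independence. Therefore
\[
\E[H_{k-1}G_k]=\E[H_{k-1}(G_{k+1}-X_{ik})]=\E[H_kG_{k+1}].
\]
Chaining these equalities gives $\E G_1=V_i\,\E[w_iZ_i]$. Expected effort is $V_iP_i-\E G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Theorem \ref{identity} gives the upper bound. To attain it, let $w$ select the lowest-numbered player with the highest virtual value. All factors $1-\ell_{ik}$ are nonnegative, so $w_i$ is nondecreasing in each $\eps_{ik}$.

Let $z^k$ denote values of all players' shocks in rounds $1,\dots,k$. Taking expectations over the remaining shocks, define
\begin{equation}\label{targets}
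\begin{aligned}
U_{ik}(z^k)&=V_i\,\E\Big[w_i(z^k,\eps_{\cdot,k+1},\dots,\eps_{\cdot K})\prod_{l>k}(1-L_{il})\Big],\\
x_{ik}^*(z^{k-1})&=\E\big[L_{ik}\,U_{ik}(z^{k-1},\eps_{\cdot k})\big].
\end{aligned}
\end{equation}
The product is nonnegative with mean one, so $0\le U_{ik}\le V_i$. Moreover $U_{ik}$ is nondecreasing in $z_{ik}$, so $x_{ik}^*\ge0$. The definitions give $U_{iK}=V_iw_i$ and
\begin{equation}\label{rec}
U_{i,k-1}(z^{k-1})=\E\,U_{ik}(z^{k-1},\eps_{\cdot k})-x_{ik}^*(z^{k-1}).
\end{equation}

The designer keeps a public record $z$ and awards the prize according to $w(z^K)$. If $x_{ik}^*>0$, she records $z_{ik}=\log(y_{ik}/x_{ik}^*)$. If $x_{ik}^*=0$, she draws $z_{ik}$ from $f_{ik}$ and announces it. If a player with a positive target has zero performance, the contest stops. The prize then goes to the lowest-numbered player who did not default in this way, or to player 1 if all did. After a stop, everyone optimally exerts zero effort.

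Suppose the other players follow their targets. We show by backward induction that player $i$'s best continuation payoff after any record $z^k$ is $U_{ik}(z^k)$, and that following his targets attains it. This is clear for $k=K$. Assume it for $k$, fix $z^{k-1}$, and write $x^*$ for his target. If $x^*=0$, effort is useless, and \eqref{rec} gives the claim.

Otherwise, let $Q(z)$ be the expectation of $U_{ik}$ over the rivals' round-$k$ records when $z_{ik}=z$. It is bounded, nonnegative, and nondecreasing. Effort $x=x^*e^t$ yields
\[
\E\,Q(\eps_{ik}+t)-x=Q(-\infty)+\int\Pr(\eps_{ik}+t>\tau)\,dQ(\tau)-x.
\]
The derivative of $\Pr(\eps_{ik}+t>\tau)$ with respect to $x$ is $e^{-t}f_{ik}(\tau-t)/x^*$. The logarithm of this expression has derivative $\ell_{ik}(\tau-t)-1\le0$ in $t$. So the payoff is concave in $x>0$. By \eqref{shift} and \eqref{targets}, its derivative vanishes at $x^*$. By \eqref{rec}, its value there is $U_{i,k-1}\ge0$, while zero effort yields zero. This completes the induction.

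When everyone follows the targets, the record has the same distribution as $\eps$. Player $i$'s payoff is $U_{i0}=V_i\,\E[w_iZ_i]$. Expected total effort is therefore $\sum_iV_i\,\E[w_i(1-Z_i)]=\E\max_iV_i(1-Z_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{opentullock}]
The factors $1-L_{ik}=1-r+r\xi_{ik}$ are positive and unbounded above. So the function $Q$ in the last proof is positive, and $Q(-\infty)=0$ by dominated convergence. The covariance fact gives $x_{ik}^*>0$.

Clearly $R^O\le V_1$. Considering only players 1 and 2,
\[
V_1-R^O\le V_1\,\E\min\{Z_1,1+Z_2\}\le V_1\,\E\sqrt{Z_1}\ \E\sqrt{1+Z_2}\le\sqrt2\,V_1\rho^K,
\]
and $\rho<1$ by Jensen's inequality.

For the last claim, write $\xi_{1k}=\Gamma_kW_k$ and $\xi_{2k}=\Gamma_k(1-W_k)$. Here $W_k$ is uniform on $[0,1]$ and independent of $\Gamma_k$, which has mean 2. Then $\E\min\{Z_1,Z_2\}=8\int_0^1\int_0^{1-u}uv\,dv\,du=1/3$.
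\end{proof}

\section{Proofs for Section 5 (Discussion)}

\begin{proof}[Proof of Lemma \ref{standard}]
Let $r\le1$, and let $(P,m)$ be optimal moments. For given $P_i$, the moment $m_i$ is largest when $i$ wins at the lowest values of $\xi_i$. Thus
\[
m_i\le-r(1-P_i)\log(1-P_i)\le r/e.
\]
If $P_i\le1/2$, the middle term is at most $(2\log2)rP_i(1-P_i)$, and $2\log2<4/e$. Define $p$ from $P$ by reducing any entry above $1/2$ to $1/2$ and giving the excess to another player. Then all $p_i\le1/2$, and $m_i\le(4/e)rp_i(1-p_i)$ for every $i$.

Following \citet{FW}, put $x_i=rV_ip_i(1-p_i)$ and $\alpha_i=p_i/x_i^r$, with $\alpha_i=0$ if $p_i=0$. Payoffs in this biased Tullock contest are concave, and the active players' first-order conditions hold. So $x$ is an equilibrium, and $\sum_ix_i\ge(e/4)R^S$. With two players, every biased Tullock contest has $m_i\le r/4$, so it induces at most $r(V_1+V_2)/4$. By Lemma \ref{two}, the ratio of this to $R^S$ tends to $e/4$ as $V_1/V_2\to\infty$.

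In a monotone ratio-form contest, the equilibrium allocation is unchanged by a common shift of the shocks. By \eqref{shift}, $\sum_j\E[L_jw_i]=0$ for each $i$. Also $\sum_i\E[L_jw_i]=\E L_j=0$, and $\E[L_jw_i]\le0$ for $i\ne j$ by monotonicity. Hence
\[
m_i=-\sum_{j\ne i}\E[L_jw_i]\le\sum_{j\ne i}m_j.
\]
By \eqref{linear}, the $m_j$ are nonnegative and sum to at most one. So each is at most $1/2$, and $\sum_iV_im_i\le(V_1+V_2)/2$.

Finally, $R^S\le V_1$, and the allocation behind the lower bound in Lemma \ref{two} is available for every $n$ and all $V_1\ge V_2$. Since $a\ge\log(2-2/r)$, that bound tends to $V_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
Equations \eqref{shift}, \eqref{support}, and \eqref{dev} hold with the new $L$. So (b) implies that $x_{ik}=V_im_{ik}$ and $\sum_kx_{ik}\le V_iP_i$ for some $(P,m)\in M$. By separation, this is equivalent to (c) with $\lambda$ unrestricted.

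Given such moments, every pair is active, and Steps 1 and 4 of Lemma \ref{replace} apply unchanged. Step 2 is unnecessary. All $\sigma_j$ are affine in $\eps$, so $w_i^\delta$ is log-concave in $\eps$ for weights of any sign. Pr\'ekopa's theorem, applied with the normal density, then gives Step 3. The proof of (a) in Theorem \ref{char} goes through with no damping.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counter}]
Suppose an equilibrium attains the right side of \eqref{value}, and let $\lambda$ be a minimizer. The minimax argument and \eqref{linear} do not use Assumption \ref{noise}. So this value equals $\max_M\sum_iV_i\min\{P_i,m_i\}>0$, the equilibrium allocation selects the highest score, and \eqref{slack} holds.

If $\lambda_i=V_i$, then the rival's score has nonnegative mean, and Jensen's inequality shows that the value is at least $V_i\,\E\max\{L_i,0\}=V_ir/e>V_1$. This is impossible, since $\lambda=0$ gives $V_1$. Thus \eqref{slack} and \eqref{linear} give $m_i=P_i$, and both players have zero payoff. If $\lambda_i=0$, the allocation ignores $\eps_i$, so $P_i=m_i=0$. The allocation is then constant and total effort is zero, a contradiction.

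The scores are therefore $b_i+r\lambda_ie^{r\eps_i}$, with $\lambda_i>0$ and $b_i=V_i-(1+r)\lambda_i$. If $b_i>b_j$, player $i$ can scale his effort toward zero and still win with probability bounded away from zero. This gives him a positive payoff. So $b_1=b_2$, and the allocation is a lottery with $m_1=m_2=rP_1P_2$. Together with $m_i=P_i$, this forces $r=2$, contrary to $r>e$.
\end{proof}

\end{document}
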